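\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[most]{tcolorbox}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\prof}{\operatorname{prof}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Err}{\mathsf{Err}}
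\newcommand{\Short}{\mathsf{Short}}
\newcommand{\Uni}{\mathsf{Uniform}}
\newcommand{\Pla}{\mathsf{Planted}}

\title{Near-Quadratic Query Bounds for Graph Partition Properties\\ via Hidden Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the query complexity of the graph partition properties of Goldreich, Goldwasser and Ron. Such a property asks for a partition of the vertices into $k$ parts whose sizes and pairwise edge counts lie in prescribed intervals. Every such property can be tested with $\poly(k/\eps)$ adjacency queries, and a polynomial dependence on $k$ is necessary. The degree of this polynomial has remained unknown.

We show that the degree is exactly two. Some partition properties require $k^{2-O(1/\log(1/\eps))}$ queries, even from adaptive testers with two-sided error, so no tester makes $f(\eps)\,k^{2-\delta}$ queries for a fixed $\delta>0$. On the other hand, $\widetilde O(k^{2-\Omega(\eps)}\eps^{-4})$ non-adaptive queries suffice, even to estimate the distance to the property. Thus every fixed $\eps$ admits a truly subquadratic tester. For distance estimation, the complexity is $k^{2-\eps^{\Theta(1)}}$.

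The lower bound embeds a hidden shift problem into a graph whose only useful partitions are nearly rigid. The upper bound combines concentration for the dual of an assignment problem with unbiased estimation of low-degree polynomials from a sparse set of pairs.
\end{abstract}

\section{Introduction}

Partition properties are the founding examples of graph property testing. A \emph{partition property of order $k$} specifies an interval for the size of each of $k$ parts, and an interval for the number of edges between each two parts and inside each part. A graph has the property if some partition $V_1,\ldots,V_k$ of its vertices satisfies
\[
|V_i|/n\in J_i
\qquad\text{and}\qquad
e(V_i,V_j)/n^2\in J_{ij}
\qquad\text{for all } i,j\in[k].
\]
Colorability, containing a large clique, having a large cut and having a small bisection are all of this form. Goldreich, Goldwasser and Ron~\cite{GGR98} proved that every partition property can be $\eps$-tested with $(k/\eps)^{O(k)}$ adjacency queries, independently of the number $n$ of vertices. Their tester is also used as a subroutine, for instance to find regular partitions~\cite{FMS10} and to turn testers into distance estimators~\cite{GKS23}. In such uses $k$ is large compared with $1/\eps$.

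Several special cases are by now well understood. For two parts, the distance to bipartiteness can be estimated from $\Theta(\eps^{-2})$ random vertices~\cite{BK26,BW26}, and with $\Theta(\eps^{-4})$ non-adaptive queries~\cite{BW26}. If sizes are unconstrained and each pair of parts is required to be empty, required to be complete, or left free, the dependence on $k$ is only polylogarithmic~\cite{FR21}. Appendix~\ref{sec:related} reviews further results.

Much less is known for general intervals. Shapira and Stagni~\cite{SS24} gave a tester with $\poly(k/\eps)$ queries and proved that the dependence on $k$ cannot be sub-polynomial; see also~\cite{FMS10,FR21} for polynomial upper bounds. These results determine the complexity only up to a polynomial. We know of no earlier lower bound that is superlinear in $k$, and of no earlier general tester that is quadratic in $k$. This leaves the following question.

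\begin{tcolorbox}[colback=gray!10,colframe=gray!40,boxrule=0.5pt,arc=2pt]
\begin{quote}
What is the right exponent of $k$ in the query complexity of testing partition properties?
\end{quote}
\end{tcolorbox}

\subsection{Our Results}

We prove that the answer is two. Our first result is the lower bound. Here and below, $C$ and $\eps_0$ are positive absolute constants.

\begin{theorem}\label{thm:test}
For every $\eps\in(0,\eps_0)$ and every sufficiently large $k$, there is a partition property of order $k$ for which every $\eps$-tester makes at least
\[
k^{\,2-C/\log(1/\eps)}
\]
queries. This holds for adaptive testers with two-sided error, and on arbitrarily large graphs.
\end{theorem}

Hence, for any $\delta>0$ and any function $f$, partition properties cannot be tested with $f(\eps)\,k^{2-\delta}$ queries. Our second result shows that the exponent two is attained, and that for each fixed $\eps$ one can do polynomially better.

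\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1)$, the distance to any partition property of order $k$ can be estimated to within $\eps$ using
\[
O\!\left(k^{\,2-\eps/26}\,\eps^{-4}\log^6(2k/\eps)\right)
\]
non-adaptive queries. The same bound, with $\eps/3$ in place of $\eps$, holds for $\eps$-testing.
\end{theorem}

The factor $\eps^{-4}$ is necessary for non-adaptive estimation already when $k=2$~\cite{BW26}. Our third result shows that, for estimation, the saving in the exponent of $k$ is indeed polynomial in $\eps$.

\begin{theorem}\label{thm:estimate}
For every $\eps\in(0,\eps_0)$ and every sufficiently large $k$, there is a partition property of order $k$ for which estimating the distance to within $\eps$ requires at least $k^{\,2-C\eps^{2/13}}$ queries, even adaptively and on arbitrarily large graphs.
\end{theorem}

We do not determine exactly how fast the exponent tends to two. For testing, the saving lies between $\Omega(\eps)$ and $O(1/\log(1/\eps))$. For estimation, it lies between $\Omega(\eps)$ and $O(\eps^{2/13})$. All our bounds count queries, and the algorithm takes exponential time in its sample size.

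\begin{table}[ht]
\centering
\begin{tabular}{r|c|c|c}
Reference & Task & Upper bound & Lower bound in $k$\\\hline\hline
Goldreich, Goldwasser, Ron~\cite{GGR98} & testing & $(k/\eps)^{O(k)}$ & \\\hline
Fiat, Ron~\cite{FR21}, using~\cite{FMS10} & estimation & $\poly(k/\eps)$ & \\\hline
Shapira, Stagni~\cite{SS24} & testing & $\poly(k/\eps)$ & $k^{\Omega(1)}$\\\hline
\textbf{This paper} & testing & $\widetilde O(k^{2-\Omega(\eps)}\eps^{-4})$ & $k^{2-O(1/\log(1/\eps))}$\\
\textbf{This paper} & estimation & $\widetilde O(k^{2-\Omega(\eps)}\eps^{-4})$ & $k^{2-O(\eps^{2/13})}$
\end{tabular}
\caption{Query bounds for general partition properties of order $k$.}
\end{table}

\section{Preliminaries and Definitions}

\paragraph{Notation.}
We write $[m]=\{1,\ldots,m\}$ and $t_+=\max\{t,0\}$. The symbol $\lesssim$ hides an absolute constant. The norm $\|\cdot\|_1$ of a vector, a matrix, or a pair of these is the sum of the absolute values of all entries. For a point $z$ and a finite set $I$, we put $d(z,I)=\min_{z'\in I}\|z-z'\|_1$.

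\paragraph{The Dense Graph Model.}
A graph $G$ on an $n$-element set $V$ is accessed through its adjacency matrix $A$, one entry per query. We count ordered pairs throughout:
\[
e(U,U')=\sum_{x\in U,\ y\in U'}A(x,y),
\qquad
\dist(G,G')=\frac1{n^2}\sum_{x,y\in V}|A(x,y)-A'(x,y)|.
\]
Counting unordered pairs instead only changes $\eps$ by a factor of two. For a property $\cP$, we let $\dist(G,\cP)$ be the least distance from $G$ to a graph on $V$ that has $\cP$. We assume that such a graph exists, which can be checked without queries.

An \emph{$\eps$-tester} accepts with probability at least $2/3$ if $G\in\cP$, and rejects with probability at least $2/3$ if $\dist(G,\cP)\ge\eps$. An \emph{$\eps$-estimator} outputs $\dist(G,\cP)\pm\eps$ with probability at least $2/3$. Both know $n$ and $\cP$. An $(\eps/3)$-estimator gives an $\eps$-tester.

\paragraph{Partition Properties.}
A partition is a map $\pi:V\to[k]$, with parts $V_i=\pi^{-1}(i)$ that may be empty. Its \emph{profile} is the pair $\prof(G,\pi)=(a,M)$, where $a_i=|V_i|/n$ and $M_{ij}=e(V_i,V_j)/n^2$. We call $V_i\times V_j$ a \emph{block}.

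\begin{definition}[Partition property]
A partition property of order $k$ is given by closed intervals $J_i\subseteq[0,1]$ and $J_{ij}=J_{ji}\subseteq[0,1]$ for $i,j\in[k]$. A graph has the property if it has a partition, called a \emph{witness}, whose profile satisfies $a_i\in J_i$ and $M_{ij}\in J_{ij}$ for all $i,j$.
\end{definition}

Fix $\cP$ and $n$. Let $\cA$ be the set of size vectors $a$ of witnesses of $n$-vertex graphs in $\cP$. Let $I_{ij}$ be the set of $t\in J_{ij}$ for which $n^2t$ is an integer, and an even integer if $i=j$. Define the \emph{penalty}
\begin{equation}\label{eq:penalty}
\Psi(a,M)=2\,d(a,\cA)+\sum_{i,j\in[k]}d(M_{ij},I_{ij}).
\end{equation}
It is $2$-Lipschitz with respect to $\|\cdot\|_1$. For a graph $H$ with any number of vertices, put $\val(H)=\min_\pi\Psi(\prof(H,\pi))$, always with this same function $\Psi$. The following claim is proved in Appendix~\ref{sec:omitted}.

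\begin{claim}[Distance as a minimum penalty]\label{clm:distance}
Every $n$-vertex graph $G$ satisfies $\dist(G,\cP)=\val(G)$.
\end{claim}

\section{Technical Overview}

We first explain where a quadratic cost can come from, and then describe the two bounds.

\subsection{Why Near-Linear Bounds Fail}

For constant $\eps$, a sample of $\widetilde O(k)$ vertices preserves $\val(G)$. A partition of this sample is described by $\widetilde O(k)$ bits. If the penalty were linear in the edge counts, then $\widetilde O(k)$ random pairs would evaluate it on all partitions at once, by a union bound. The penalty is not linear, and this is the whole difficulty.

\begin{quote}
\textbf{Main Challenge of Interval Constraints.} The penalty is a sum of nonlinear functions of $k^2$ small blocks. To evaluate one term, an algorithm must see several entries of the same block, and it does not know in advance which entries will share a block.
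\end{quote}

Both of our bounds quantify this. Seeing $D$ entries of one block, for an unknown partition, costs $k^{2-\Theta(1/D)}$ queries. The number $D$ that is needed grows as $\eps$ tends to zero.

\subsection{Hiding a Partition with Shifts}

Take $D$ binary matrices $W_1,\ldots,W_D$ of size $N\times N$, with rows and columns indexed by a group. Shift each matrix by its own secret amount, and add the shifted matrices. In the planted case, every entry of the sum is odd, hence at least $1$. In the uniform case, about a $2^{-D}$ fraction of the entries are zero, however the rows and columns are rearranged. Any $D-1$ of the bits that are added together look uniform, so telling the cases apart takes $N^{2-2/D}$ queries. This is a $D$-fold version of the $3$-shift-sum problem studied by Belovs and Rosmanis~\cite{BR18}.

Partitions can perform this addition. View the $W_\ell$ as disjoint bipartite graphs. Let each left part contain one row of every matrix, and each right part one column of every matrix. The edge count between two parts is then an entry of the sum, and we require it to be at least $1$.

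\paragraph{Preventing Mixing.}
In a large graph each row is represented by many vertices. A partition could put a few vertices from each of many rows into one part. All edge counts would then be close to their mean, and the uniform instance would satisfy the constraints too. We therefore need constraints that force each part to use essentially one row per matrix, while leaving the shifts completely free.

We attach to each matrix a Hadamard-type code that is invariant under translations. Different rows receive codewords that are far apart, so a part that mixes rows cannot have the prescribed edge counts towards the code. Translating the rows and the code together changes no count, so the code reveals nothing about the shifts. The code vertices are in turn identified by their degrees. The main technical step shows that cheating on these constraints always costs at least as much as it gains.

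\subsection{Sampling Vertices and Then Pairs}

\paragraph{Vertex Sampling.}
The hard direction is to lift an arbitrary partition of the sample to the whole graph, keeping all sizes and edge counts. This is an assignment problem with global constraints. Its dual is an average over vertices of $\max_i h_i(x)$, where $h_i(x)$ is a price for part $i$ plus a linear function of the neighborhood of $x$. It suffices to show that this average concentrates, uniformly over the $h_i$.

The minimax argument and the symmetrization that we use here follow Bender and Krauthgamer~\cite{BK26}, who treat Max-Cut and Max-$r$-Cut. Handling prescribed sizes through concentration that is uniform over the prices is the method of Prabhu, Schwiegelshohn, Shyam and Waingarten~\cite{PSSW26} for capacitated clustering. We give a full proof because we need the whole profile, with a near-linear dependence on $k$.

\paragraph{Pair Sampling.}
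Reading all pairs in the sample would cost $\widetilde O(k^2)$ queries. We instead replace each term of the penalty by a polynomial of degree $D=O(1/\eps)$. Estimating a nonsmooth functional through a polynomial approximation is a classical idea in statistics~\cite{LNS99,CL11}. If every pair is read with probability $p$, the polynomial has an unbiased estimator, which fails with probability about $\exp(-k^2p^{2D})$. There are only $\exp(\widetilde O(k))$ partitions, so $p\approx k^{-1/(2D)}$ is enough for all of them.

\section{Lower Bounds}\label{sec:lower}

Theorems~\ref{thm:test} and~\ref{thm:estimate} both follow from one construction. For an integer $D\ge2$, put
\[
L=768D^2,
\qquad
\kappa=\frac1{2D^2(1+L)^2}=\Theta(D^{-6}).
\]

\begin{theorem}[Lower bound with $D$ matrices]\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for every $D\ge2$ and every $k\ge k_0(D)$. There are partition properties $\cP_1,\cP_2$ of order $k$ such that, for infinitely many $n$, each of the following tasks needs $\Omega(k^{2-2/D}/D)$ queries:
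\begin{enumerate}[label=(\roman*),nosep]
\item $\eps$-testing $\cP_1$, for any $\eps\le\kappa\,2^{-D-1}$;
\item $\eps$-estimating the distance to $\cP_2$, for any $\eps\le c\,\kappa/\sqrt D$.
\end{enumerate}
\end{theorem}

For large $k$ the bound is at least $k^{2-3/D}$. Taking $D=\lfloor\frac12\log_2(1/\eps)\rfloor$ in (i) gives Theorem~\ref{thm:test}. Taking $D=\lfloor c'\eps^{-2/13}\rfloor$ in (ii), for a small constant $c'$, gives Theorem~\ref{thm:estimate}.

\paragraph{The Code.}
Let $r\ge1$, $\Gamma=\mathbb F_2^{2r}$ and $N=|\Gamma|=4^r$. Define $b:\Gamma\to\{0,1\}$ by
\[
b(v)=v_1v_2+v_3v_4+\cdots+v_{2r-1}v_{2r}\pmod 2 .
\]
This function equals $1$ on a fraction $\alpha=\frac12-2^{-r-1}\in[\frac14,\frac12]$ of $\Gamma$. For $x\ne x'$, the function $z\mapsto b(x+z)+b(x'+z)$ is affine and non-constant modulo $2$, so it equals $1$ on half of $\Gamma$. Therefore
\begin{equation}\label{eq:code}
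|\{z:b(x+z)=b(x'+z)=1\}|=(\alpha-\tfrac14)N
\qquad\text{for } x\ne x'.
\end{equation}

\paragraph{Graph Construction.}
Fix an integer $s\ge1$ and write $u=Ns$. Let $W=(W_1,\ldots,W_D)$, where $W_\ell:\Gamma\times\Gamma\to\{0,1\}$. For each \emph{layer} $\ell\in[2D]$ and each $x\in\Gamma$, the graph $G_W$ has two \emph{classes} of vertices: $X_{\ell,x}$ of size $s$, and $Z_{\ell,x}$ of size $Ls$. Put $X_\ell=\bigcup_xX_{\ell,x}$ and $Z_\ell=\bigcup_xZ_{\ell,x}$. Then $|X_\ell|=u$, $|Z_\ell|=Lu$ and $n=2D(1+L)u$.

Every class is an independent set. The following pairs of distinct classes are joined completely, and there are no other edges.
\begin{itemize}[nosep]
\item \emph{Data edges:} $X_{\ell,x}$ and $X_{D+\ell,y}$, if $\ell\in[D]$ and $W_\ell(x,y)=1$.
\item \emph{Code edges:} $X_{\ell,x}$ and $Z_{\ell,z}$, if $b(x+z)=1$.
\item \emph{Marker edges:} $Z_{\ell,z}$ and $Z_{\ell',z'}$, if $\ell+\ell'>2D$.
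\end{itemize}
A query to $G_W$ can be answered by reading at most one entry of $W$.

\paragraph{The Property.}
A tuple $f=(f_1,\ldots,f_{2D})$ of permutations of $\Gamma$ defines an \emph{ideal partition} with $2(D+1)N$ parts:
\[
R_i^f=\bigcup_{\ell\in[D]}X_{\ell,f_\ell(i)},
\qquad
C_j^f=\bigcup_{\ell\in[D]}X_{D+\ell,f_{D+\ell}(j)},
\qquad
U_{\ell,z}^f=Z_{\ell,f_\ell(z)},
\]
for $i,j,z\in\Gamma$, and $\ell\in[2D]$ in the last expression. We identify $\gamma\in\Gamma^{2D}$ with the tuple of translations $f_\ell(x)=x+\gamma_\ell$. For translations, $b(f_\ell(i)+f_\ell(z))=b(i+z)$. Hence the number of edges between $U^\gamma_{\ell,z}$ and any given part depends on neither $\gamma$ nor $W$. We call these numbers the \emph{targets}.

Fix $\theta\in[D-1]$. The property $\cP$ asks for a partition into parts $R_i,C_j,U_{\ell,z}$ such that
\begin{enumerate}[label=(P\arabic*),nosep]
\item $|R_i|=|C_j|=Ds$ and $|U_{\ell,z}|=Ls$;
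\item the number of edges between $U_{\ell,z}$ and each part, including itself, equals its target;
\item $e(R_i,C_j)\ge\theta s^2$ for all $i,j\in\Gamma$.
\end{enumerate}
After division by $n$ or $n^2$, these bounds do not depend on $s$. So $\cP$ is a single partition property, which serves all values of $s$.

\subsection{Analysis}

In an ideal partition,
\[
e(R_i^f,C_j^f)=s^2S_{ij}(f),
\qquad\text{where}\qquad
S_{ij}(f)=\sum_{\ell\in[D]}W_\ell\bigl(f_\ell(i),f_{D+\ell}(j)\bigr).
\]
We measure the violation of (P3) by
\[
\cost_W(f)=\frac1{N^2}\sum_{i,j\in\Gamma}\bigl(\theta-S_{ij}(f)\bigr)_+ .
\]
The proof of Theorem~\ref{thm:lower} rests on three lemmas. The first says that no partition does better than the ideal ones.

\begin{lemma}[Rigidity]\label{lem:rigidity}
For every $W$,
\[
\kappa\min_f\cost_W(f)\ \le\ \dist(G_W,\cP)\ \le\ \kappa\min_{\gamma}\cost_W(\gamma),
\]
where $f$ ranges over tuples of permutations and $\gamma$ over tuples of translations.
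\end{lemma}

Next we define two distributions on $W$. Under $\Uni$, all $DN^2$ entries are independent uniform bits. Under $\Pla$, we first choose $\gamma\in\Gamma^{2D}$ uniformly. For $i,j\in\Gamma$, call the $D$ entries that are summed in $S_{ij}(\gamma)$ a \emph{line}. The $N^2$ lines partition the entries. Independently on each line, we choose the bits uniformly subject to $S_{ij}(\gamma)\equiv\theta\pmod2$.

The second lemma separates the costs under these distributions. Let $S$ be binomial with parameters $D$ and $1/2$, and put
\[
\bar c=\E(\theta-S)_+,
\qquad
g=2^{-D}\binom{D-2}{\theta-1}.
\]

\begin{lemma}[Cost gap]\label{lem:gap}
If $N\ge N_0(D)$, each of the following holds with probability at least $0.99$.
\begin{enumerate}[label=(\roman*),nosep]
\item Under $\Uni$, $\ \min_f\cost_W(f)\ge\bar c-g/4$.
\item Under $\Pla$, $\ \cost_W(\gamma)\le\bar c-3g/4$.
\end{enumerate}
\end{lemma}

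The third lemma says that this gap is hard to detect.

\begin{lemma}[Indistinguishability]\label{lem:indist}
Suppose that a randomized adaptive algorithm reads at most $\frac D4N^{2-2/D}$ entries of $W$. Then its acceptance probabilities under $\Uni$ and $\Pla$ differ by at most $1/16$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N$ be the largest power of four with $2(D+1)N\le k$, so $N>k/(8(D+1))$. Add parts that are required to be empty until the order is $k$. The bound in Lemma~\ref{lem:indist} is then $\Omega(k^{2-2/D}/D)$. The parameter $s$ is arbitrary.

For (i), take $\theta=1$, so that $\bar c=g=2^{-D}$. Under $\Pla$ every $S_{ij}(\gamma)$ is odd, so $\cost_W(\gamma)=0$ and $G_W\in\cP$. Under $\Uni$, Lemmas~\ref{lem:rigidity} and~\ref{lem:gap} give $\dist(G_W,\cP)\ge\frac34\kappa2^{-D}\ge\eps$ with probability at least $0.99$. An $\eps$-tester therefore distinguishes the two distributions with advantage more than $0.3$, and Lemma~\ref{lem:indist} applies.

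For (ii), take $\theta=\lfloor D/2\rfloor$. The binomial coefficient in $g$ is then a central one, so $g\gtrsim D^{-1/2}$. With probability at least $0.99$ in each case, the distance is at least $\kappa(\bar c-g/4)$ under $\Uni$ and at most $\kappa(\bar c-3g/4)$ under $\Pla$. If $\eps<\kappa g/4$, comparing the estimate with $\kappa(\bar c-g/2)$ again has advantage more than $0.3$.
\end{proof}

We now prove the three lemmas.

\subsection{Rigidity of Partitions: Proof of Lemma~\ref{lem:rigidity}}

Note that $2s^2N^2/n^2=\kappa$. The ideal partition of a translation $\gamma$ satisfies (P1) and (P2). To satisfy (P3), add $s^2(\theta-S_{ij}(\gamma))_+$ edges between $R_i^\gamma$ and $C_j^\gamma$ for all $i,j$. There is room for them, since $\theta\le D^2$. This changes $2s^2N^2\cost_W(\gamma)$ entries of the adjacency matrix, which proves the upper bound.

For the lower bound, let $G'\in\cP$ have a witness with parts $R_i,C_j,U_{\ell,z}$. All degrees and edge counts below refer to $G_W$. Define
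\[
\Err=\sum_{\ell,z}\ \sum_{\text{parts }P}\bigl|e(U_{\ell,z},P)-\text{target}\bigr|,
\qquad
\Short=\sum_{i,j}\bigl(\theta s^2-e(R_i,C_j)\bigr)_+ .
\]
The blocks $U_{\ell,z}\times P$, $R_i\times C_j$ and $C_j\times R_i$ are pairwise disjoint. Hence
\begin{equation}\label{eq:edits}
n^2\dist(G_W,G')\ \ge\ \Err+2\,\Short .
\end{equation}
We will find $f$ with $\Short\ge s^2N^2\cost_W(f)-\Err/2$. Together with \eqref{eq:edits}, this proves the lemma. Write $\rho=\Err/(Lu)$.

\paragraph{Locating the Code Vertices.}
Put $U_\ell=\bigcup_zU_{\ell,z}$. Let $U_{\ge\ell}$ and $Z_{\ge\ell}$ be the unions of the corresponding sets over the layers $\ell,\ldots,2D$; they have equal size.

A vertex of $Z_\ell$ has degree $\ell Lu+\alpha u$ if $\ell\le D$, and $\ell Lu+\alpha u-Ls$ if $\ell>D$. A vertex of any $X_\ell$ has degree at most $Lu/2+u$. Since $N\ge4$ and $L\ge4$, the degree of every vertex in $Z_{\ge\ell}$ exceeds the degree of every vertex outside it by at least $Lu/4$.

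The targets of the parts in $U_{\ge\ell}$ add up to the total degree of $Z_{\ge\ell}$. So the total degree of $U_{\ge\ell}$ falls short of that of $Z_{\ge\ell}$ by at most $\Err$. It follows that
\[
|U_{\ge\ell}\setminus Z_{\ge\ell}|=|Z_{\ge\ell}\setminus U_{\ge\ell}|\le4\rho
\qquad\text{for all }\ell .
\]
A vertex of $U_\ell\setminus Z_\ell$ lies in $U_{\ge\ell}\setminus Z_{\ge\ell}$ or in $Z_{\ge\ell+1}\setminus U_{\ge\ell+1}$. We obtain
\begin{equation}\label{eq:located}
|U_\ell\setminus Z_\ell|\le8\rho
\qquad\text{and}\qquad
|Z_{\ge1}\setminus U_{\ge1}|\le4\rho .
\end{equation}

\paragraph{Decoding One Layer.}
Fix $\ell\le D$. The layers $\ell>D$ are treated in the same way, with the parts $C_j$ in place of the $R_i$. For $i\in\Gamma$, let $Y_i$ be the union of the parts $U_{\ell,z}$ with $b(i+z)=1$. Then $|Y_i|=\alpha Lu$, and the targets between $Y_i$ and $R_i$ add up to $\alpha Lus$. Therefore
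\[
\sum_{i\in\Gamma}e(Y_i,R_i)\ \ge\ \alpha Lu^2-\Err .
\]
This sum counts distinct adjacent pairs $(w,v)$ with $w\in U_\ell$ and $v\in\bigcup_iR_i$. We discard two kinds of pairs using \eqref{eq:located}.
\begin{itemize}[nosep]
\item At most $8\rho\cdot Du\le\Err$ pairs have $w\notin Z_\ell$.
\item If $w\in Z_\ell$ and $v\notin X_\ell$, then $v\in Z_{\ge1}\setminus U_{\ge1}$. There are at most $4\rho\cdot Lu=4\,\Err$ such pairs.
\end{itemize}
For $v\in X_\ell$, let $K(v)$ be its set of neighbors in $Z_\ell$, so $|K(v)|=\alpha Lu$. We have shown that
\begin{equation}\label{eq:agreement}
\sum_{i\in\Gamma}\ \sum_{v\in R_i\cap X_\ell}|K(v)\cap Y_i|\ \ge\ \alpha Lu^2-6\,\Err .
\end{equation}

Call $v\in X_\ell$ \emph{good} if it lies in some $R_i$ and $|K(v)\cap Y_i|>(\alpha-\frac18)Lu$. Each of the $u$ vertices of $X_\ell$ contributes at most $\alpha Lu$ to \eqref{eq:agreement}. A vertex that is not good contributes at most $(\alpha-\frac18)Lu$. So at most $48\rho$ vertices of $X_\ell$ are not good.

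The good vertices of $R_i\cap X_\ell$ all lie in one class. Indeed, if $v$ and $v'$ were good vertices of $R_i$ from different classes, then \eqref{eq:code} would give
\[
|Y_i|\ \ge\ |K(v)\cap Y_i|+|K(v')\cap Y_i|-|K(v)\cap K(v')|
\ >\ (2\alpha-\tfrac14)Lu-(\alpha-\tfrac14)Lu=|Y_i| .
\]
Let $n_i\le s$ be the number of good vertices in $R_i\cap X_\ell$. Then $\sum_i(s-n_i)\le48\rho$.

If $n_i>s/2$, let $X_{\ell,f_\ell(i)}$ be the class containing these vertices. This partial map is injective, because two disjoint parts cannot both contain more than half of a class. Extend it to a permutation $f_\ell$. For every $i$, whether or not $n_i>s/2$, we have $|X_{\ell,f_\ell(i)}\setminus R_i|\le2(s-n_i)$. Thus
\begin{equation}\label{eq:decoded}
\sum_{i\in\Gamma}|X_{\ell,f_\ell(i)}\setminus R_i|\ \le\ 96\rho .
\end{equation}

\paragraph{Comparing with the Ideal Partition.}
Let $f$ consist of the permutations just constructed. Since $|R_i|=|R_i^f|$, summing \eqref{eq:decoded} over $\ell\le D$ gives $\sum_i|R_i\triangle R_i^f|\le192D\rho$. Likewise $\sum_j|C_j\triangle C_j^f|\le192D\rho$. Each of the families $(C_j)_j$ and $(R_i^f)_i$ consists of disjoint sets of total size $Du$. Replacing first $R_i$ and then $C_j$ by its ideal version, we get
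\[
\sum_{i,j}\bigl|e(R_i,C_j)-e(R_i^f,C_j^f)\bigr|
\ \le\ 2\cdot192D\rho\cdot Du
\ =\ \frac{384D^2}{L}\,\Err
\ =\ \frac{\Err}2 .
\]
Hence $\Short\ge s^2N^2\cost_W(f)-\Err/2$, as required.\qed

\subsection{The Cost Gap: Proof of Lemma~\ref{lem:gap}}

Under $\Uni$, fix $f$. Because the $f_\ell$ are permutations, the $N^2$ sums $S_{ij}(f)$ use disjoint entries. So $\cost_W(f)$ is an average of $N^2$ independent variables in $[0,D]$ with mean $\bar c$. By Lemma~\ref{lem:mcdiarmid}, it deviates from $\bar c$ by more than $g/4$ with probability at most $2\exp(-g^2N^2/(8D^2))$. There are at most $\exp(2DN\ln N)$ tuples $f$, and $g\ge2^{-D}$. A union bound gives (i) for $N\ge N_0(D)$.

Under $\Pla$, condition on $\gamma$. The sums $S_{ij}(\gamma)$ are independent, and each is distributed as $S$ conditioned on $S\equiv\theta\pmod2$. This event has probability $1/2$, so
\[
\E\bigl[(\theta-S)_+\bigm|S\equiv\theta\bigr]
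=\bar c+(-1)^\theta\,2^{-D}\sum_{t=0}^D(-1)^t\binom Dt(\theta-t)_+ .
\]
The last sum is the coefficient of $x^\theta$ in the power series
\[
(1-x)^D\sum_{m\ge0}mx^m=x(1-x)^{D-2},
\]
which is $(-1)^{\theta-1}\binom{D-2}{\theta-1}$. The conditional mean is therefore $\bar c-g$. The same concentration bound gives (ii).\qed

\subsection{Hiding the Shifts: Proof of Lemma~\ref{lem:indist}}

Fix the coins of the algorithm, so that it becomes a decision tree. Consider a leaf. Let $T$ be the set of entries read on the path to it, and let $t_\ell$ of them lie in $W_\ell$. The set $T$ is determined by the leaf, and the leaf is reached exactly when $W$ takes prescribed values on $T$. Under $\Uni$ this has probability $2^{-|T|}$.

Now let $\gamma$ be uniform. For fixed $i,j$, the $D$ positions $(i+\gamma_\ell,\,j+\gamma_{D+\ell})$ are independent and uniform in $\Gamma^2$. By a union bound and the inequality of arithmetic and geometric means, $T$ contains a whole line with probability at most
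\[
N^2\prod_{\ell\in[D]}\frac{t_\ell}{N^2}
\ \le\ N^{2-2D}\Bigl(\frac{|T|}D\Bigr)^D
\ \le\ 4^{-D}.
\]
Given any $\gamma$ for which $T$ contains no whole line, the entries in $T$ are independent uniform bits under $\Pla$. So the leaf is reached under $\Pla$ with probability at least $(1-4^{-D})2^{-|T|}$. As this holds for every leaf, the two distributions on leaves are at total variation distance at most $4^{-D}\le1/16$. Averaging over the coins completes the proof.\qed

\section{A Subquadratic Distance Estimator}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. For vertices $x_1,\ldots,x_q$ of $G$, not necessarily distinct, the \emph{sampled graph} has vertex set $[q]$, and $s,t$ are adjacent when $A(x_s,x_t)=1$. A query to the sampled graph costs one query to $G$.

\begin{algorithm}[H]
\caption{Estimating the Distance to a Partition Property}\label{alg:main}
\begin{algorithmic}[1]
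\State Set $q_0=\lceil C_1k\eps^{-2}\ln^3(2k/\eps)\rceil$, for a large absolute constant $C_1$, and $D=\lceil12/\eps\rceil$.
\State If $n\le q_0$, let $q=n$ and $H=G$. Otherwise let $q=q_0$, and let $H$ be the sampled graph on $q$ independent uniform vertices.
\State Select each pair of vertices of $H$ independently with probability
\[
p=\min\Bigl\{1,\ 30\bigl(\ln(2k)/q\bigr)^{1/(2D)}\Bigr\}.
\]
\State If more than $150\,q_0^2\,k^{-1/(2D)}$ pairs are selected, output $0$. Otherwise query them.
\State For every partition $\tau$ of $H$, compute the estimate $\widehat\Psi(\tau)$ defined in \eqref{eq:estimator}.
\State \textbf{Output:} $\min_\tau\widehat\Psi(\tau)$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

We use one lemma for each sampling step. The first shows that sampling vertices preserves the minimum penalty.

\begin{lemma}[Vertex sampling]\label{lem:vertex}
Let $n\ge q\ge\max\{k,2\}$, and let $H$ be the sampled graph on $q$ independent uniform vertices of $G$. Then
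\[
\E\,|\val(H)-\val(G)|\ \lesssim\ \sqrt{k\ln^3(q)/q}.
\]
\end{lemma}

The second shows that the selected pairs determine the penalty of every partition of the sample.

\begin{lemma}[Pair sampling]\label{lem:pair}
Let $H$ be any graph on $q$ vertices, let $D\ge3$, and select pairs as in Algorithm~\ref{alg:main}. The estimates \eqref{eq:estimator} depend on $H$ only through the selected pairs. With probability at least $0.99$, they satisfy
\[
\bigl|\widehat\Psi(\tau)-\Psi(\prof(H,\tau))\bigr|\le6/D
\qquad\text{for every partition }\tau .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Claim~\ref{clm:distance}, we must estimate $\val(G)$. If $C_1$ is large enough, Lemma~\ref{lem:vertex} and Markov's inequality give $|\val(H)-\val(G)|\le\eps/2$ with probability at least $0.9$. This is trivial when $H=G$. By Lemma~\ref{lem:pair}, $\min_\tau\widehat\Psi(\tau)$ is within $6/D\le\eps/2$ of $\val(H)$ with probability at least $0.99$.

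The expected number of selected pairs is at most $15q^2(\ln(2k)/q)^{1/(2D)}$. This expression increases with $q$, and $q_0\ge k\ln(2k)$, so it is at most $15q_0^2k^{-1/(2D)}$. Hence Step~4 aborts with probability at most $0.1$. The total failure probability is below $1/3$.

The queries are chosen non-adaptively. Since $D\le13/\eps$, their number is at most $150q_0^2k^{-\eps/26}$, which is the claimed bound.
\end{proof}

It remains to prove the two lemmas.

\subsection{Lifting Partitions Through the Dual: Proof of Lemma~\ref{lem:vertex}}

For signed measures $\nu,\nu'$ on $V\times[k]$, define
\[
a(\nu)_i=\sum_x\nu(x,i),
\qquad
B(\nu,\nu')_{ij}=\sum_{x,y}A(x,y)\,\nu(x,i)\,\nu'(y,j),
\qquad
\prof(\nu)=\bigl(a(\nu),B(\nu,\nu)\bigr).
\]
The matrix $B(\nu',\nu)$ is the transpose of $B(\nu,\nu')$. A partition $\pi$ of $G$ has the same profile as the empirical measure of the pairs $(v,\pi(v))$, $v\in V$. A partition $\tau$ of $H$ has the same profile as the empirical measure $\nu_\tau$ of the pairs $(x_s,\tau(s))$, $s\in[q]$.

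We need a routine second-moment bound, proved in Appendix~\ref{sec:omitted}.

\begin{claim}[Independent labels]\label{clm:rounding}
Let $\widehat\nu$ be the empirical measure of $m\ge k$ independent, not necessarily identically distributed, random elements of $V\times[k]$. If $\nu=\E\widehat\nu$, then $\E\|\prof(\widehat\nu)-\prof(\nu)\|_1\le9\sqrt{k/m}$.
\end{claim}

Let $\mu$ be the uniform distribution on $V$, and let $\widehat\mu$ be the empirical distribution of $x_1,\ldots,x_q$. For a nonnegative measure $\omega$ on $V$, let $\cH(\omega)$ be the set of functions
\[
h(x)=\beta+\sum_{y\in V}A(x,y)\varphi(y),
\qquad\text{where }|\beta|\le1\text{ and }|\varphi(y)|\le\omega(y)\text{ for all }y .
\]
For $\mathbf h=(h_1,\ldots,h_k)$, write $F_{\mathbf h}(x)=\max_ih_i(x)$. The error in the dual objective is
\[
\Xi=\max_{\mathbf h\in\cH(\mu+\widehat\mu)^k}\bigl(\E_{\widehat\mu}F_{\mathbf h}-\E_\mu F_{\mathbf h}\bigr).
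\]

\begin{claim}[Lifting]\label{clm:lift}
For every partition $\tau$ of $H$, there is a probability measure $\nu'$ on $V\times[k]$ with marginal $\mu$ on $V$ such that $\|\prof(\nu_\tau)-\prof(\nu')\|_1\le\Xi$.
\end{claim}

\begin{proof}
Write $\nu=\nu_\tau$. Take any nonnegative $\nu'$ with marginal $\mu$, and put $\Delta=\nu-\nu'$. Since $B(\nu,\nu)-B(\nu',\nu')=B(\Delta,\nu)+B(\nu',\Delta)$,
\[
\|\prof(\nu)-\prof(\nu')\|_1\le\|a(\Delta)\|_1+\|B(\Delta,\nu)\|_1+\|B(\Delta,\nu')\|_1 .
\]
Let $\beta_i,\sigma_{ij},\sigma'_{ij}$ be the signs of the entries of these three arrays. The right side equals $\langle\Delta,\mathbf h\rangle:=\sum_{x,i}\Delta(x,i)h_i(x)$, where
\[
h_i(x)=\beta_i+\sum_yA(x,y)\varphi_i(y),
\qquad
\varphi_i(y)=\sum_j\bigl(\sigma_{ij}\nu(y,j)+\sigma'_{ij}\nu'(y,j)\bigr).
\]
We have $|\varphi_i(y)|\le\widehat\mu(y)+\mu(y)$, so $h_i\in\cH(\mu+\widehat\mu)$. It therefore suffices to bound $\min_{\nu'}\max_{\mathbf h}\langle\nu-\nu',\mathbf h\rangle$. Both variables range over polytopes, and the polytope of $\mathbf h$ does not depend on $\nu'$. By the minimax theorem, this quantity equals
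\[
\max_{\mathbf h}\Bigl(\langle\nu,\mathbf h\rangle-\max_{\nu'}\langle\nu',\mathbf h\rangle\Bigr)
=\max_{\mathbf h}\bigl(\langle\nu,\mathbf h\rangle-\E_\mu F_{\mathbf h}\bigr)
\le\Xi .
\]
The last step uses $\langle\nu,\mathbf h\rangle\le\E_{\widehat\mu}F_{\mathbf h}$.
\end{proof}

\begin{claim}[Concentration of the dual]\label{clm:dual}
$\E\,\Xi\lesssim\sqrt{k\ln^3(q)/q}$.
\end{claim}

\begin{proof}
Draw an independent second sample $x'_1,\ldots,x'_q$, with empirical distribution $\widehat\mu'$, and put $\omega=\mu+\widehat\mu+\widehat\mu'$. Apply Jensen's inequality over the second sample, and then enlarge $\cH(\mu+\widehat\mu)$ to $\cH(\omega)$. This gives
\[
\E\,\Xi\le\E\max_{\mathbf h\in\cH(\omega)^k}\frac1q\sum_{s\in[q]}\bigl(F_{\mathbf h}(x_s)-F_{\mathbf h}(x'_s)\bigr).
\]
Exchanging $x_s$ with $x'_s$ changes neither $\omega$ nor the joint distribution. So we may multiply the summands by independent uniform signs $\sigma_s$. It thus suffices to bound
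\begin{equation}\label{eq:rademacher}
\E_\sigma\max_{\mathbf h\in\cH(\omega)^k}\frac1q\sum_s\sigma_sF_{\mathbf h}(x_s)
\end{equation}
for arbitrary fixed points $x_1,\ldots,x_q$ and an arbitrary fixed measure $\omega$ of total mass $3$.

In the Hilbert space $\R\oplus L_2(\omega)$, we have $h(x_s)=\langle w_s,v\rangle$ with $w_s=(1,A(x_s,\cdot))$ and $v=(\beta,\varphi/\omega)$. Both vectors have norm at most $2$. We cover these linear functions by the perceptron argument; see Zhang~\cite{Zha02} for bounds of this type.

Fix $\delta>0$ and start from $v'=0$. While some $s$ has $|\langle w_s,v-v'\rangle|>\delta$, add $\pm(\delta/4)w_s$ to $v'$, with the sign of that inner product. Each step decreases $\|v-v'\|^2$ by at least $\delta^2/2-\delta^2/4$. So there are at most $16/\delta^2$ steps, and at most $(2q+1)^{16/\delta^2}$ possible final vectors $v'$.

Do this for each of $h_1,\ldots,h_k$. A maximum changes by at most $\delta$ when each argument does. Hence the vectors $(F_{\mathbf h}(x_s))_s\in[-4,4]^q$ have a $\delta$-cover in the maximum norm of size at most $\exp(16k\delta^{-2}\ln(2q+1))$. Lemma~\ref{lem:dudley}, with $\delta_0=q^{-1/2}$, bounds \eqref{eq:rademacher} by a constant times
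\[
\frac1{\sqrt q}+\sqrt{\frac{k\ln(2q+1)}q}\int_{\delta_0}^4\frac{d\delta}\delta
\ \lesssim\ \sqrt{\frac{k\ln^3q}q}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vertex}]
Let $\pi$ attain $\val(G)$. Apply Claim~\ref{clm:rounding} to the pairs $(x_s,\pi(x_s))$. Since $\Psi$ is $2$-Lipschitz, we get $\E(\val(H)-\val(G))_+\le18\sqrt{k/q}$.

Conversely, fix the sample, let $\tau$ attain $\val(H)$, and take $\nu'$ from Claim~\ref{clm:lift}. Put each $v\in V$ independently into part $i$ with probability $n\nu'(v,i)$. The expected empirical measure of this partition is $\nu'$. By Claim~\ref{clm:rounding} with $m=n$, some partition of $G$ has a profile within $9\sqrt{k/n}$ of $\prof(\nu')$. Thus
\[
\val(G)\le\val(H)+2\,\Xi+18\sqrt{k/n}.
\]
Claim~\ref{clm:dual} and $n\ge q$ complete the proof.
\end{proof}

\subsection{Estimating All Partitions from Few Pairs: Proof of Lemma~\ref{lem:pair}}

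Fix a partition $\tau$ of $[q]$. Its size vector $a$ is known without queries. We introduce one variable $z_e$ for each unordered pair $e$ of distinct vertices, and write $z^H$ for the edge indicator vector of $H$.

\paragraph{A Polynomial for the Penalty.}
Let $c_{ij}=|\tau^{-1}(i)|\cdot|\tau^{-1}(j)|$, so $\sum_{i,j}c_{ij}=q^2$. For $c_{ij}>0$, define
\[
m_{ij}(z)=\frac1{c_{ij}}\sum_{\substack{\tau(s)=i,\ \tau(t)=j\\ s\ne t}}z_{\{s,t\}},
\qquad
\psi_{ij}(y)=\frac{q^2}{c_{ij}}\Bigl(d\bigl(c_{ij}y/q^2,I_{ij}\bigr)-d(0,I_{ij})\Bigr).
\]
The function $\psi_{ij}$ is $1$-Lipschitz on $[0,1]$ and vanishes at $0$. By \eqref{eq:penalty},
\[
\Psi(\prof(H,\tau))=\Psi(a,0)+\sum_{i,j:\,c_{ij}>0}\frac{c_{ij}}{q^2}\,\psi_{ij}\bigl(m_{ij}(z^H)\bigr).
\]
By Lemma~\ref{lem:jackson}, there is a polynomial $P_{ij}$ of degree at most $D$ that is within $3/D$ of $\psi_{ij}$ on $[0,1]$, and whose coefficients have absolute values summing to at most $5\cdot7^D$. Expand
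\[
\Psi(a,0)+\sum_{i,j:\,c_{ij}>0}\frac{c_{ij}}{q^2}\,P_{ij}\bigl(m_{ij}(z)\bigr)
\]
into monomials, and replace every positive power of $z_e$ by $z_e$. Call the result $\Phi_\tau(z)$. It is multilinear, has degree at most $D$, and does not depend on $H$. The replacement does not change values at binary points, so
\begin{equation}\label{eq:bias}
\bigl|\Phi_\tau(z^H)-\Psi(\prof(H,\tau))\bigr|\le3/D .
\end{equation}

\paragraph{The Weight of One Pair.}
Fix a pair $e$. The linear form $m_{ij}$ has nonnegative coefficients with sum at most $1$. The coefficient of $z_e$ in it is $\lambda_{ij}/c_{ij}$, where $\sum_{i,j}\lambda_{ij}=2$. In the power $m_{ij}^t$, the monomials that contain $z_e$ therefore have total coefficient at most $t\lambda_{ij}/c_{ij}$. Consequently, the monomials of $\Phi_\tau$ that contain $z_e$ have total absolute coefficient at most
\begin{equation}\label{eq:weight}
\sum_{i,j:\,c_{ij}>0}\frac{c_{ij}}{q^2}\cdot5\cdot7^D\cdot\frac{D\lambda_{ij}}{c_{ij}}=\frac\Lambda{q^2},
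\qquad\text{where }\Lambda=10D\,7^D .
\end{equation}

\paragraph{The Estimator.}
Let $\xi_e$ indicate that $e$ is selected. Define
\begin{equation}\label{eq:estimator}
\widehat\Psi(\tau)=\Phi_\tau\bigl((\xi_ez^H_e/p)_e\bigr).
\end{equation}
This uses only the selected pairs. Since $\Phi_\tau$ is multilinear and the $\xi_e$ are independent, $\E\widehat\Psi(\tau)=\Phi_\tau(z^H)$. If $p=1$, the lemma follows from \eqref{eq:bias}. So assume that $p^{2D}=900^D\ln(2k)/q$.

Each monomial takes a value in $[0,p^{-D}]$. By \eqref{eq:weight}, changing one $\xi_e$ changes $\widehat\Psi(\tau)$ by at most $\Lambda p^{-D}/q^2$. There are at most $q^2/2$ pairs, so Lemma~\ref{lem:mcdiarmid} gives
\[
\Pr\Bigl[\bigl|\widehat\Psi(\tau)-\Phi_\tau(z^H)\bigr|>3/D\Bigr]
\le2\exp\Bigl(-\frac{36\,q^2p^{2D}}{D^2\Lambda^2}\Bigr)
\le2\,(2k)^{-9q}.
\]
The last step uses $900^D\ge25D^4\,49^D$, which holds because $25\le3^D$ and $D^4\le5^D$ for $D\ge3$. A union bound over the $k^q$ partitions leaves failure probability at most $2^{-8}$. Together with \eqref{eq:bias}, this proves the lemma.\qed

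\appendix

\section{Related Work}\label{sec:related}

The survey of Gishboliner and Shapira~\cite{GS25} covers the history of partition properties. Fischer, Matsliah and Shapira~\cite{FMS10} extended the original tester to hypergraphs. Nakar and Ron~\cite{NR18} also allowed bounds on densities relative to the sizes of the parts. Our lower bounds apply to their larger class, while Theorem~\ref{thm:upper} is stated for the class of~\cite{GGR98}. Hereditary partition properties have one-sided testers that sample $\widetilde O(k/\eps)$ vertices~\cite{BS24}, and two-sided testers with polylogarithmic dependence on $k$~\cite{FR21}. Theorem~\ref{thm:test} shows that the general class is much harder.

For Max-Cut and dense constraint satisfaction, the sample size stood at about $\eps^{-4}$ for many years~\cite{AFKK03,RV07,MS08}. It was recently reduced to the optimal order $\eps^{-2}$~\cite{BK26,BW26}. These problems optimize one linear function of the edge counts, so the obstacle behind our lower bound does not arise for them. General reductions from estimation to testing~\cite{GKS23,CS26} lose at least a polynomial, so they do not identify the exponent of $k$.

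\section{Standard Inequalities}

\begin{lemma}[Bounded differences \cite{McD89}]\label{lem:mcdiarmid}
Let $Y$ be a function of $m$ independent random variables. Suppose that changing any one of them changes $Y$ by at most $c$. Then $\Pr[|Y-\E Y|>t]\le2\exp(-2t^2/(mc^2))$ for all $t>0$.
\end{lemma}

\begin{lemma}[Dudley's entropy bound; see \cite{SST10}]\label{lem:dudley}
Let $T\subseteq[-4,4]^q$ be covered by $\mathcal N(\delta)$ balls of radius $\delta$ in the maximum norm, for each $\delta>0$. For independent uniform signs $\sigma_s$ and every $\delta_0\in(0,1)$,
\[
\E\sup_{y\in T}\frac1q\sum_s\sigma_sy_s\ \lesssim\ \delta_0+\frac1{\sqrt q}\int_{\delta_0}^4\sqrt{\ln\mathcal N(\delta)}\,d\delta .
\]
\end{lemma}

\begin{lemma}[Jackson's theorem with a coefficient bound]\label{lem:jackson}
Let $\psi$ be $1$-Lipschitz on $[0,1]$ with $\psi(0)=0$, and let $D\ge3$. There is a polynomial $P$ of degree at most $D$ with $|P-\psi|\le3/D$ on $[0,1]$, whose coefficients have absolute values summing to at most $5\cdot7^D$.
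\end{lemma}

\begin{proof}
The approximation is Jackson's theorem~\cite[Chapter~1]{Riv69}. It implies $|P|\le2$ on $[0,1]$. Hence the coefficients of $P$ in the Chebyshev basis $T_t(2y-1)$ have absolute value at most $4$. By induction from the recurrence $T_{t+1}(x)=2xT_t(x)-T_{t-1}(x)$, the coefficients of $T_t(2y-1)$, as a polynomial in $y$, have absolute values summing to at most $7^t$. Finally, $4\sum_{t\le D}7^t\le5\cdot7^D$.
\end{proof}

\section{Omitted Proofs}\label{sec:omitted}

\subsection{Distance as a Minimum Penalty}

\begin{proof}[Proof of Claim~\ref{clm:distance}]
Let $G'\in\cP$ have witness $\pi$, and write $\prof(G,\pi)=(a,M)$ and $\prof(G',\pi)=(a,M')$. Then $a\in\cA$ and $M'_{ij}\in I_{ij}$. So $\Psi(a,M)\le\|M-M'\|_1\le\dist(G,G')$, which gives $\val(G)\le\dist(G,\cP)$.

For the converse, take a partition of $G$ with profile $(a,M)$, and let $a'\in\cA$ be nearest to $a$. Moving $n\|a-a'\|_1/2$ vertices gives a partition with sizes $a'$. At most $n^2\|a-a'\|_1$ ordered pairs change block, so $M$ changes by at most $2\|a-a'\|_1$. The penalty therefore does not increase. We may thus assume that $\val(G)$ is attained with $a\in\cA$.

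For each $i\le j$, let $t_{ij}$ be the point of $I_{ij}$ nearest to $M_{ij}$. If $t_{ij}<M_{ij}$, we reach it by deleting edges in that block. If $t_{ij}>M_{ij}$, then $t_{ij}=\min I_{ij}$. Since $a\in\cA$, parts of these sizes have room for that many edges, and we reach it by adding edges. The resulting graph has $\cP$ and is at distance $\sum_{i,j}d(M_{ij},I_{ij})=\val(G)$ from $G$.
\end{proof}

\subsection{Profiles of Independent Labels}

\begin{proof}[Proof of Claim~\ref{clm:rounding}]
Let the elements be $(y_s,i_s)$ for $s\in[m]$. Let $\Delta_s$ be the point mass at $(y_s,i_s)$ minus its expectation, so that $\Delta=\widehat\nu-\nu=\frac1m\sum_s\Delta_s$. Write $a=a(\nu)$, and note that $\sum_i\sqrt{a_i}\le\sqrt k$. We have
\[
\prof(\widehat\nu)-\prof(\nu)=\bigl(a(\Delta),\ B(\Delta,\nu)+B(\nu,\Delta)+B(\Delta,\Delta)\bigr).
\]
By independence, $\E\,a(\Delta)_i^2\le a_i/m$ and $\E\,B(\Delta,\nu)_{ij}^2\le a_ia_j^2/m$. So each of $a(\Delta)$, $B(\Delta,\nu)$ and $B(\nu,\Delta)$ has expected norm at most $\sqrt{k/m}$.

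It remains to bound $B(\Delta,\Delta)=m^{-2}\sum_{s,t}B(\Delta_s,\Delta_t)$. The terms with $s=t$ contribute at most $4/m$ to the norm. For $s\ne t$, the variable $Y_{st}=B(\Delta_s,\Delta_t)_{ij}$ is obtained from $A(y_s,y_t)\mathbf 1[i_s=i,\ i_t=j]$ by centering in each of the two elements. Centering is an orthogonal projection, so
\[
\E Y_{st}^2\le\Pr[i_s=i]\Pr[i_t=j].
\]
Moreover, variables belonging to different unordered pairs $\{s,t\}$ are uncorrelated. Hence
\[
\E\Bigl(\sum_{s\ne t}Y_{st}\Bigr)^2\le2\sum_{s\ne t}\E Y_{st}^2\le2m^2a_ia_j .
\]
Summing over $i,j$, these terms contribute at most $\sqrt2\,k/m$ in expectation. The total is at most $3\sqrt{k/m}+(4+\sqrt2\,k)/m\le9\sqrt{k/m}$.
\end{proof}

\end{document}
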